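# Crossover from Kibble–Zurek to logarithmic scaling in the random Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum Ising chain with random couplings of relative width $w$ is driven through its critical point in a time $\tau$. I prove that the final density of kinks is bounded above and below by constant multiples of $\tau^{-1/2}+w^2/\ln^2(2+w^4\tau)$, with constants independent of both $w$ and $\tau$. For weak disorder the density is asymptotically $\tau^{-1/2}\mathcal F(w^4\tau)$, with a universal function $\mathcal F$. The power law of the pure chain therefore survives until $\tau\sim w^{-4}$, and then gives way to a logarithm.

The quantum Ising chain is the standard test of the Kibble–Zurek (KZ) mechanism. A linear quench of the pure chain leaves kinks with density $1/(2\pi\sqrt{2\tau})$ [1,2]. Random couplings change the universality class, however weak they are [3]. The model is

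$$H=-\sum_{n=1}^N\left(h\,\sigma^x_n+J_n\sigma^z_n\sigma^z_{n+1}\right),\qquad \ln J_n=w\,\xi_n, \tag{1}$$

with periodic boundary conditions. The $\xi_n$ are independent and identically distributed, and

$$\overline{\xi}=0,\qquad \overline{\xi^2}=1,\qquad \xi\le b,\qquad \overline{e^{-a\xi}}<\infty \tag{2}$$

for some $a,b>0$. The critical field is $h_c=1$. I take $0<w\le w_0$ with any fixed $w_0$. The quench $h(t)=-t/\tau$ starts in the ground state at a fixed $h_i\ge2e^{bw_0}$ and ends at $h=0$. The mean final density of kinks, in the limit $N\to\infty$, is denoted by $d$.

Dziarmaga [4] argued, and supported by simulations, that $d$ follows the pure law for fast quenches and depends logarithmically on $\tau$ for slow ones. After a rescaling of energy, the quench simulated there is a case of (1) and (2) with $w=1$. Caneva, Fazio and Santoro [5] also found logarithmic scaling. The strong-disorder renormalization group predicts $d\sim\ln^{-2}\tau$ at fixed disorder [6,7]. The crossover was addressed by Cincio *et al.* [8], who studied weak random fields of width $\sigma$ and estimated that the pure law fails at $\tau\sim\sigma^{-2}$. These works rest on scaling arguments and numerics. Here I prove a single law that covers both regimes and everything between them.

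**Theorem 1.** *There are constants $c,C,\tau_0>0$, depending only on the law of $\xi$, on $w_0$ and on $h_i$, such that for all $0<w\le w_0$ and $\tau\ge\tau_0$*

$$c\;\le\;\frac{d}{\tau^{-1/2}+w^2/\ln^2(2+w^4\tau)}\;\le\;C. \tag{3}$$

**Theorem 2.** *There is a continuous function $\mathcal F$ on $[0,\infty)$, independent of the law of $\xi$ and of $h_i$, such that*

$$\sqrt\tau\,d\to\mathcal F(s)\qquad\text{when }\tau\to\infty,\ w^4\tau\to s. \tag{4}$$

*It satisfies $\mathcal F(0)=1/(2\pi\sqrt2)$ and $\mathcal F(s)\asymp1+\sqrt s/\ln^2(2+s)$.*

At fixed $w$, Eq. (3) agrees with the predicted inverse square logarithm. The main point is that it is uniform in $w$.

A heuristic estimate in the spirit of Harris [9] explains the variable $s=w^4\tau$. In a region of length $\ell$, disorder shifts the critical field by $w/\sqrt\ell$, while the critical window of the pure chain has width $1/\ell$. At the KZ length $\ell=\sqrt\tau$ the two are equal when $s\sim1$. Longer regions have gaps of order $w^2e^{-w\sqrt\ell}$, so they freeze out when $w\sqrt\ell\sim\ln s$. The rest of the paper gives the proof.

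**Fermions.—** After the Jordan–Wigner transformation [4], sums and differences of the Bogoliubov amplitudes form a vector $\psi=(u,v)\in\mathbb C^{2N}$ obeying $i\partial_t\psi=2\mathcal H\psi$, where

$$\mathcal H=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad (Av)_n=hv_n-J_nv_{n+1},\qquad v_{N+1}=-v_1. \tag{5}$$

A prime on an operator denotes $\partial_h$. The propagator from $h_i$ satisfies $U'=2i\tau\mathcal HU$, and $\mathcal H'$ is a constant unitary matrix. Write

$$\tilde B=U^\dagger BU,\qquad S=\operatorname{sgn}\mathcal H,\qquad \|B\|_2^2=N^{-1}\overline{\operatorname{Tr}B^\dagger B}.$$

At $h=0$ the quasiparticles are kinks. Their mean number is $\frac14\operatorname{Tr}[1-\tilde S(0)\tilde S(h_i)]$, so

$$8d=\|\tilde S(0)-\tilde S(h_i)\|_2^2. \tag{6}$$

The limit $N\to\infty$ exists because the quench has finite duration and starts from a gapped Hamiltonian. Terms that vanish in this limit are omitted. The symbol $\lesssim$ hides constants independent of $w$, $\tau$ and $h$.

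As in the static theory [3,10], introduce the random walk $W_{n+1}-W_n=\ln J_n$ and the potential $V_n=n\ln h-W_n$. For $n<n'$, Eq. (5) gives

$$v_n=e^{V_n-V_{n'}}v_{n'}+h^{-1}\sum_{k=n}^{n'-1}e^{V_n-V_k}(Av)_k, \tag{7a}$$

$$v_{n'}=e^{V_{n'}-V_n}v_n-h^{-1}\sum_{k=n}^{n'-1}e^{V_{n'}-V_k}(Av)_k. \tag{7b}$$

The coefficients decrease with $h$ in (7a) and are nondecreasing in modulus in (7b). Reflecting the chain gives the same formulas for $u$ and $A^T$. The sign of the boundary coupling can be gauged away on any proper segment.

**Low-energy spectrum.—** Set

$$g=|h-1|,\qquad r=w^2+g,\qquad \theta=\min(g/w^2,\,1/w).$$

Since $r/w^2\lesssim1+\theta^2$, any power of $r/w^2$ can be absorbed in a factor $e^{-c\theta}$. The following is a uniform version of the familiar Dyson and Griffiths bounds on the density of states [11].

*Lemma.* On a segment of $\ell$ sites, consider the form $\sum|(Av)_n|^2$, summed over the $\ell-1$ internal bonds. Its mean number of eigenvalues not exceeding $E^2$ is at most $1+\ell\,n(E)$, where, for some $c_0>0$ and all $\gamma\ge1$,

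$$n(E)\lesssim E+w^2,\qquad n(c_0re^{-2\gamma})\lesssim\frac{w^2}{\gamma^2}\,e^{-c\gamma\theta}. \tag{8}$$

*Proof.* Put $\mu=|\ln\max(h,\frac12)|\asymp g$ and $\kappa=\mu/2+w^2/\gamma$. Let $\zeta_k=\pm w\xi_k-\mu+\kappa$, with the upper sign for $h\ge1$. Run the reflected walk $R\mapsto(R+\zeta_k)_+$ from $0$. Whenever it exceeds $\gamma$, cut that bond and reset $R$ to $0$.

In each resulting block use (7a) if $h\ge1$ and (7b) otherwise. The coefficients of $(Av)_k$ are at most $2e^{\gamma-\kappa\cdot\text{distance}}$. For vectors that vanish at the appropriate end of every block, this gives

$$\|v\|\lesssim e^\gamma\kappa^{-1}\|Av\|\lesssim e^{2\gamma}r^{-1}\|Av\|.$$

By the min–max principle, the number of eigenvalues up to $(c_0re^{-2\gamma})^2$ is at most the number of blocks.

Let $\Psi$ be increasing with $\Psi(0)=0$, and suppose that $\Psi(R)$ grows by at most $D$ per step on average. Then the mean number of resets is at most $\ell D/\Psi(\gamma)$. Fix a large constant $C_0$.

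- If $\gamma\theta\le C_0$, then $\mu\lesssim w$. Taking $\Psi=R^2$ gives $D\lesssim w^2$.
- If $\gamma\theta>C_0$, then $\overline\zeta\le-\mu/4$. By (2), $\overline{e^{\lambda\zeta}}\le1$ for $\lambda=c\theta$ with small $c$. Taking $\Psi=e^{\lambda R}-1-\lambda R$ gives $D\le\lambda\mu\lesssim w^2(\theta^2+\theta^3)$.

Both cases give the second bound in (8). For the first, take $\gamma=1$ and make additional cuts every $c/E$ sites. ∎

Let $\nu(E)\le2n(E)$ be the mean number per site of eigenvalues of $\mathcal H$ in $[-E,E]$. For $y>0$ put $\Lambda=\max(1,w^2/y)$. Splitting the integral at $E=c_0e^{-2}r$ and using (8) gives

$$M_p(z)=\int\frac{d\nu(E)}{(E^2+z^2)^p}\lesssim\Lambda^{2p}(z+r)^{1-2p},\qquad z\ge y,\quad p=2,3. \tag{9}$$

I replace $S$ by the smoothed sign

$$F_y=\frac{\mathcal H}{\sqrt{\mathcal H^2+y^2}}=\frac1\pi\int_0^\infty[G(iz)+G(-iz)]\,dx,$$

where $G(iz)=(\mathcal H-iz)^{-1}$ and $z=\sqrt{x^2+y^2}$. The $k$th derivative of $G$ contains $k+1$ resolvents, so Hölder's inequality bounds its norm by $k!\,M_{k+1}(z)^{1/2}$. Also $|S-F_y|\le y^2/(\mathcal H^2+y^2)$. Hence, for $k=1,2$,

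$$\|\partial_h^kF_y\|_2\lesssim\Lambda^{k+1}(y+r)^{1/2-k},\qquad \|S-F_y\|_2\le\Big\|\frac{y^2}{\mathcal H^2+y^2}\Big\|_2\lesssim\frac{\Lambda^2y^2}{(y+r)^{3/2}}. \tag{10}$$

**Adiabatic estimate.—** Let $F=f(\mathcal H)$ be $F_y$, or an average of several $F_y$. Suppose that $\|\partial_h^kF\|_2\lesssim\Lambda^{k+1}\rho^{1/2-k}$, with $\rho=g+\text{const}$. In the eigenbasis of $\mathcal H$,

$$F'_{ij}=D_{ij}\mathcal H'_{ij},\qquad D_{ij}=\frac{f(E_i)-f(E_j)}{E_i-E_j}.$$

Let $\Pi$ keep only the elements with $|E_i-E_j|\le\eta=\varepsilon\rho$, where $\varepsilon\le1$. The other elements can be integrated by parts with a filter of the kind used in Ref. [12].

Choose a smooth even function $0\le p\le1$, supported in $[-1,1]$, with $p(0)=1$. Let $k(t)$ be the rapidly decaying function with $\int k(t)e^{i\omega t}dt=[1-p(\omega)]/(i\omega)$, and define

$$Y=\frac1{2\tau}\int k(\eta t)\,e^{i\mathcal Ht}F'e^{-i\mathcal Ht}\,dt.$$

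Then $\partial_h(\tilde F+\tilde Y)=U^\dagger(F'_p+Y')U$, where $F'_p$ has elements $p((E_i-E_j)/\eta)F'_{ij}$. Moreover

$$\tau\|Y\|_2\lesssim\|F'\|_2/\eta,\qquad \tau\|Y'\|_2\lesssim\|F''\|_2/\eta+\|F'\|_2/\eta^2.$$

Integration over any interval $[h_1,h_2]$ gives

$$\|\tilde F(h_2)-\tilde F(h_1)\|_2\le\int_{h_1}^{h_2}\|\Pi F'\|_2\,dh+\frac{C\Lambda^3}{\varepsilon^2\tau\,\rho_{\min}^{3/2}}. \tag{11}$$

**Fast quenches.—** Assume $s\le s_1$ for any fixed $s_1$, on which constants may now depend. Take $y=\tau^{-1/2}$, $F=F_y$ and $\rho=y+r$, so that $\Lambda\lesssim1$. Take $\varepsilon$ to be a small constant.

For the elements kept by $\Pi$ we have $|D_{ij}|\lesssim y^2(E_i^2+y^2)^{-3/2}$ if $|E_i|\ge2\eta$, and $|D_{ij}|\le1/y$ otherwise. Therefore

$$\|\Pi F'\|_2^2\lesssim y^4M_3(y)+\nu(2\eta)/y^2\lesssim y^4\rho^{-5}.$$

The last step uses the first bound in (8) when $r<y$, and the second when $r\ge y$. Equations (10) and (11) now yield

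$$\|\tilde S(h_2)-\tilde S(h_1)\|_2\lesssim y^{1/2}(1+K)^{-3/2}\qquad\text{if }g\ge Ky\text{ on }[h_1,h_2]. \tag{12}$$

With $K=0$ this proves $d\lesssim\tau^{-1/2}$.

For the lower bound I combine causality with Kitaev's Pfaffian invariant [13]. Fix a large $K$, assume $Ky\le\frac12$, and put $h_\pm=1\pm Ky$. Let $\phi$ be the odd function with $\phi(\infty)=1$ and $d\phi/dx\propto(\sin x/x)^4$. Define

$$\hat F_\pm=\phi(\mathcal H(h_\pm)/y),\qquad \Delta=\hat F_--\mathcal U\hat F_+\mathcal U^\dagger,$$

where $\mathcal U$ propagates from $h_+$ to $h_-$. Since $|\operatorname{sgn}x-\phi(x)|\lesssim(1+x^2)^{-1}$, Eqs. (6), (10) and (12) give

$$\big|\,\|\Delta\|_2-\sqrt{8d}\,\big|+\|1-\hat F_-^2\|_2\lesssim y^{1/2}K^{-3/2}. \tag{13}$$

The Fourier transform of $\phi$ is supported in $[-4,4]$. Thus $\Delta^2$ and $(1-\hat F_-^2)^2$ are built from evolutions over a total time $O(K/y)$. In their Dyson series, the terms of order $j$ are bounded by $C(CK/y)^j/j!$.

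Choose $\ell=\lceil C_1K/y\rceil$, where $C_1$ depends only on a bound for $\|\mathcal H\|$. The orders $j\ge\ell/2$ then sum to $O(2^{-\ell})$. In a diagonal matrix element, the lower orders involve only couplings within distance $\ell/4$. Consequently (13) also holds on a *small* ring of $\ell$ sites, periodic or antiperiodic, up to an error $O(2^{-\ell/2})$.

Take the periodic small ring, where $\det A=h^\ell-\prod J_n$. By Chebyshev's inequality, $\det A$ has opposite signs at $h_+$ and $h_-$ except with probability $O(w^2/(\ell K^2y^2))=O(K^{-3})$.

Conjugation by $\operatorname{diag}(1,i)$ puts $\mathcal U$ in $SO(2\ell)$ and makes $-i\hat F_\pm$ real antisymmetric. Their Pfaffians have the signs of $\det A(h_\pm)$, up to a common factor. When these signs differ, $\hat F_--\lambda\Delta$ has a unit null vector $\psi$ for some $\lambda\in[0,1]$. In unnormalized Hilbert–Schmidt norms,

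$$1=\langle\psi,(1-\hat F_-^2)\psi\rangle+\|\hat F_-\psi\|^2\le\|1-\hat F_-^2\|_{HS}+\|\Delta\|_{HS}^2.$$

Averaging and using (13) gives $\frac12\le16\ell d+C/K$. For a large fixed $K$ this proves $d\gtrsim1/\ell\gtrsim\tau^{-1/2}$, and hence Theorem 1 for $s\le s_1$.

**Slow quenches: upper bound.—** Now let $s$ be large and put $\gamma=(\ln s)/26$. Let $L$ be the smallest multiple of four that is at least $\gamma^2/w^2$. I will show that

$$\|\tilde S(h_2)-\tilde S(h_1)\|_2\lesssim\frac w\gamma\left(e^{-cK}+e^{-c\gamma}\right)\qquad\text{if }g\ge Kw^2/\gamma\text{ on }[h_1,h_2]. \tag{14}$$

With $K=0$ this gives $d\lesssim w^2/\ln^2s$.

Let $F$ be the average of $F_y$ with $\ln y$ uniformly distributed between $\ln y_0$ and $\ln y_1$, where $y_0=w^2e^{-5\gamma}$ and $y_1=w^2e^{-4\gamma}$. Use (11) with $\rho=r$ and $\Lambda=1/\varepsilon=e^{5\gamma}$. Its last term is $O(we^{25\gamma}/s)=O(we^{-\gamma})$.

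Let $Q$ project on $|\mathcal H|\le E_*=c_0re^{-2\gamma}$. By (8),

$$\|Q\|_2^2\lesssim L^{-1}e^{-c\gamma\theta},\qquad \|S-F\|_2^2\lesssim\|Q\|_2^2+y_1^4rE_*^{-4}\lesssim\|Q\|_2^2+w^2e^{-8\gamma}. \tag{15}$$

Elements of $\Pi F'$ with an index outside $Q$ have $|E_i|\ge E_*/2$ and $|D_{ij}|\lesssim y_1^2/|E_i|^3$. Their norm is $O(y_1^2r^{1/2}E_*^{-3})$, which integrates to $O(we^{-2\gamma})$. It remains to bound $\Pi QF'Q$.

Two bounds on $D_{ij}$ are needed:

$$|D_{ij}|\lesssim\frac1{|E_i|+|E_j|+y_0},\qquad |D_{ij}|\,(|E_i|+|E_j|)\lesssim\frac1\gamma\quad\text{if }g\le w^2,\ |E_i-E_j|\le\eta. \tag{16}$$

The first holds because $f$ is odd and is concave for $E>0$. The second follows from $df/dE\le\gamma^{-1}(E^2+y_0^2)^{-1/2}$ and $\eta\le2y_0$.

The key step is to write $\mathcal H'$ as an anticommutator with $\mathcal H$, up to local terms that are small at low energy. Divide the ring into cells of $L$ sites. For $h\ge1$, call a cell *marked* if $-W$ stays within $\gamma/4$ of a line of slope $24\gamma/L$ on it. For $h<1$, use the opposite slope. Cells are marked independently. By Donsker's theorem the probability of marking is bounded below, uniformly in $w$, for large $\gamma$.

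Let $n_c$ be the central sites of the marked cells, and let $\ell_c$ be the distance from $n_c$ to the previous one. Let $X_n$ count the sites strictly between $n$ and the nearest $n_c<n$. Let $Z$ multiply $u_n$ by $X_{n+1}$ and $v_n$ by $-X_n$. Direct multiplication gives

$$\mathcal H'=h^{-1}(Z\mathcal H+\mathcal HZ)+B,\qquad B=\sum_c\ell_c\big(|u_{n_c}\rangle\langle v_{n_c}|+\text{h.c.}\big). \tag{17}$$

On each cell, $|Z|$ and $\ell_c$ are at most $\hat X=L(k+1)$, where $k\ge1$ is the distance in cells to the previous marked cell. The variable $k$ is geometric and independent of the couplings in the cell itself.

Let $\psi=(u,v)$ be an eigenvector with energy $E$, so that $Av=Eu$. For $h\ge1$, apply (7a) at $n=n_c$ and average over $n'$ in the last quarter of the cell. The coefficients of $v_{n'}$ are at most $e^{-5\gamma}$, and those of $(Av)_k$ are at most $e^{\gamma/2}$. Hence

$$v_{n_c}=E\langle\alpha_c,\psi\rangle+y_0\langle\beta_c,\psi\rangle,\qquad \|\alpha_c\|,\|\beta_c\|\lesssim e^{\gamma/2}L^{1/2},$$

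where $\alpha_c,\beta_c$ are supported in the cell and do not depend on $\psi$. The same representation holds for $u_{n_c}$ by reflection, and for $h<1$ by (7b).

It follows that $B_{ij}$ is a sum of four terms $e_i\,\hat e_j\,T_{ij}$. Here $e_i\in\{E_i,y_0\}$, $\hat e_j\in\{E_j,y_0\}$, and $T$ is block diagonal in the cells with block norms $O(\hat XLe^\gamma)$. Inside $Q$, Eq. (16) gives $|D_{ij}e_i\hat e_j|\lesssim E_*$, and $E_*Le^\gamma\lesssim r/(w^2\gamma)$. The anticommutator in (17) has elements $(E_i+E_j)Z_{ij}/h$, to which (16) applies directly. Altogether,

$$\|\Pi QF'Q\|_2\lesssim\frac r{w^2h}\left(\frac1\gamma+\mathbf 1_{g>w^2}\right)\|\hat XQ\|_2. \tag{18}$$

To estimate the last factor, use $Q\le2E_*^2(\mathcal H^2+E_*^2)^{-1}$. Dropping all bonds that are not internal to a given cell increases this resolvent. The trace of $Q$ over the cell is therefore bounded by a function of the couplings in that cell alone. By the Lemma, the mean of this function is at most a constant times

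$$1+L\,n(c_0re^{-\gamma})+Lre^{-2\gamma}\lesssim r/w^2.$$

Independence then gives $\|\hat X^2Q\|_2^2\lesssim L^3r/w^2$. By the Cauchy–Schwarz inequality and (15),

$$\|\hat XQ\|_2\le\|\hat X^2Q\|_2^{1/2}\|Q\|_2^{1/2}\lesssim(\gamma/w)\,e^{-c\gamma\theta}.$$

We can now integrate (18) over $h$.

- For $g\le w^2$ and $h\ge\frac12$, we have $\theta\gtrsim g/w^2$. The integral is $O((w/\gamma)e^{-cK})$.
- For $w^2<g\le w$ and $h\ge\frac12$, we have $\theta=g/w^2$. The integral is $O(we^{-c\gamma})$.
- Elsewhere $\theta\gtrsim1/w$, so $e^{-c\gamma\theta}$ dominates all powers of $\gamma/w$, including the factor $\int_{y_0}^{h_i}dh/h$. For $h<y_0$, replace (18) by the bound $C\|Q\|_2/y_0$ from (16). The integral is again $O(we^{-c\gamma})$.

Together with (11) and (15), this proves (14).

**Slow quenches: lower bound.—** Put $h_\pm=e^{\pm K\gamma/L}$. By (14), the evolution outside $[h_-,h_+]$ causes an error of relative size $e^{-cK}$. I will exhibit disorder configurations, of much larger probability $e^{-CK^{2/3}}$, in which the evolution inside this window is nonadiabatic. The number $K$ is large and fixed. The symbol $o(1)$ refers to $\gamma\to\infty$, uniformly in $w$ and in these configurations.

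Consider $4L$ consecutive sites, with coordinate $x=n/L\in[-2,2]$ and $W_0=0$. Let $x_1=K^{-4/3}$. Let $\Phi$ be even and piecewise linear, with $\Phi(0)=0$ and slopes

$$2K\ \text{on }[0,x_1],\qquad 60\ \text{on }[x_1,1],\qquad -60\ \text{on }[1,2].$$

Call the segment *special* if

$$|W_n/\gamma+\Phi(n/L)|\le\delta=K^{-1/3}/100$$

throughout. For Brownian motion $\mathcal B$, the Cameron–Martin formula and symmetry bound the probability of such a tube below by $\exp[-\frac12\int(d\Phi/dx)^2dx]\,\mathbb P(\sup|\mathcal B|<\delta)$. By Donsker's theorem, a segment is therefore special with probability $p_K\ge e^{-CK^{2/3}}$ for large $\gamma$.

*An isolated pair of levels.* For $1\le h\le h_+$, let $\mathcal H_\Box$ be $\mathcal H$ restricted to $x\in[-2,1]$ by cutting two $J$ bonds. Within an error $\delta$, the potential $V/\gamma$ equals $\Phi+qx$, where $0\le q\le K$. This profile rises to a peak at $x=-1$ or $x=-x_1$, falls to a valley at $x=0$, and rises again. Let $\omega_1\le\omega_2$ be the two smallest singular values of $A_\Box$. By (7a), $A_\Box^{-1}$ has the positive entries $h^{-1}e^{V_n-V_k}$, $k\ge n$.

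Suppose that $v$ vanishes at the peak. We can then integrate (7) downhill from the peak in both directions, and downhill from the right end. All coefficients are $O(e^{2\delta\gamma})$, which bounds $\omega_2$ from below. To bound $\omega_1$ from above, test $A_\Box^{-1}$ on the indicators of the first and last thirds of $[-x_1,0]$. Between these, $V$ drops by at least $31\delta\gamma$. Thus

$$\omega_2\gtrsim\frac{e^{-2\delta\gamma}}L,\qquad \omega_1\lesssim\frac{e^{-31\delta\gamma}}{x_1L}. \tag{19}$$

At $h=h_+$ the largest drop of $V$ is less than $\gamma$, so there $\omega_1\gtrsim e^{-\gamma}/L$.

Let $u,v$ be the real unit singular vectors belonging to $\omega_1$. Then $\varphi_\pm=(u,\pm v)/\sqrt2$ have energies $\pm\omega_1$. Since $\partial_hu\perp u$ and $\partial_hv\perp v$, each $\partial_h\varphi_\pm$ is orthogonal to *both* $\varphi_+$ and $\varphi_-$. The small splitting $2\omega_1$ therefore causes no transitions.

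I treat $\varphi=\varphi_+$; the case of $\varphi_-$ is identical. Let $\mathcal R$ be the inverse of $\mathcal H_\Box-\omega_1$ on the orthogonal complement of the pair, and put $\chi=\mathcal R\,\partial_h\varphi$. We have $\partial_h\varphi=-\mathcal R\mathcal H'\varphi$, $\|\mathcal R\|\lesssim\omega_2^{-1}$ and $\|\mathcal R'\|\lesssim\omega_2^{-2}$. Hence $\partial_h\varphi$, $\chi$ and $\partial_h\chi$ have norms $O(\omega_2^{-1})$, $O(\omega_2^{-2})$ and $O(\omega_2^{-3})$.

*Confinement.* Put $\vartheta=60\gamma\,\operatorname{dist}(x,[-\frac54,\frac14])$. I claim that for every $\psi$

$$\|e^\vartheta\psi\|\lesssim e^{2\delta\gamma}\left(\|\psi\|+L\|e^\vartheta(\mathcal H_\Box-\omega_1)\psi\|\right). \tag{20}$$

Restrict $\mathcal H$ to either of the barriers $[-2,-1]$ and $[0,1]$. By (7a), its inverse has entries $O(e^{2\delta\gamma-60\gamma|n-k|/L})$. After conjugation by $e^\vartheta$, this inverse has norm $O(Le^{2\delta\gamma})$. By (19) and a Neumann series, the bound persists when $\omega_1$ is subtracted.

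Apply this inverse to $(\mathcal H_\Box-\omega_1)\zeta_1\psi$, where $\zeta_1$ rises linearly from $0$ on $[-1,0]$ to $1$ outside $[-\frac54,\frac14]$. The commutator $[\mathcal H,\zeta_1]$ is $O(1/L)$ and is supported where $\vartheta=O(1)$. This proves (20).

Applying (20) successively to $\varphi$, $\partial_h\varphi$ and $\chi$ gives

$$\|e^\vartheta\varphi\|\lesssim e^{2\delta\gamma},\qquad \|e^\vartheta\partial_h\varphi\|\lesssim Le^{4\delta\gamma},\qquad \|e^\vartheta\chi\|\lesssim L^2e^{6\delta\gamma}.$$

Let $\zeta_2$ equal $1$ on $[-\frac74,\frac34]$ and fall linearly to $0$ at the ends of the box. Where it varies, $\vartheta\ge30\gamma$. Insert

$$\psi=e^{2i\tau\int\omega_1dh}\,\zeta_2\left(\varphi+\frac\chi{2i\tau}\right)$$

into the equation $\partial_h\psi=2i\tau\mathcal H\psi$ of the full chain. Only $\partial_h\chi/\tau$ and the commutator with $\zeta_2$ remain. The interval of $h$ has length $O(K\gamma/L)$, and $\tau/L^2\asymp e^{26\gamma}/\gamma^4$. The integrated residual is therefore at most

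$$CK\gamma\,e^{6\delta\gamma}\left(\frac{L^2}\tau+\frac\tau{L^2}e^{-30\gamma}\right)=o(1).$$

So the exact evolution carries $\varphi_\pm(h_+)$ to $\varphi_\pm(1)$, up to phases and an error $o(1)$.

At $h_+$ we also have $\|(\mathcal H\mp\omega_1)\zeta_2\varphi_\pm\|\lesssim e^{-29\gamma}/L\ll\omega_1$. Hence $S(h_+)\varphi_\pm=\pm\varphi_\pm+o(1)$. Define $\Sigma_\pm=U(1)\tilde S(h_\pm)U(1)^\dagger$. We have shown that, at $h=1$,

$$\Sigma_+(u,0)=(0,v)+o(1). \tag{21}$$

*Two incompatible pairings.* At $h=1$, cut off $e^{-V}$ linearly between distances $\frac12$ and $1$ from $x=0$, and normalize it to get $u_0$. Do the same with $e^V$ around $x=-1$ and $x=1$ to get $v_L$ and $v_R$. Then $A^Tu_0$, $Av_L$ and $Av_R$ have norms $O(e^{-25\gamma}/L)\ll\omega_2$. Up to signs and errors $o(1)$, it follows that $u=u_0$ and $v=v_L$.

For $h_-\le h\le1$, the profile on $x\in[-1,2]$ is the mirror image of the one just treated. Cut two $h$ bonds instead of two $J$ bonds, and interchange (7a) and (7b). The same argument then gives (21) for $\Sigma_-$, with $v_R$ in place of $v_L$. Thus

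$$\Sigma_+(u_0,0)=\pm(0,v_L)+o(1),\qquad \Sigma_-(u_0,0)=\pm(0,v_R)+o(1).$$

The state arriving from the paramagnet pairs the Majorana mode $u_0$ with its left neighbor. A kink-free final state requires it to be paired with its right neighbor.

Since $v_L\perp v_R$, every special segment contributes at least $1$ to $\operatorname{Tr}(\Sigma_+-\Sigma_-)^2$. The vectors $u_0$ of disjoint segments are orthogonal. By (6) and (14),

$$\sqrt{8d}\ge\Big(\frac{p_K}{4L}\Big)^{1/2}-CL^{-1/2}\left(e^{-cK}+e^{-c\gamma}\right).$$

Choose first $K$ and then $s_1$ large. For $s\ge s_1$ this gives $d\gtrsim1/L\asymp w^2/\ln^2s$, which completes the proof of Theorem 1.

**Scaling function.—** Let $\tau\to\infty$ and $w^4\tau\to s$. Return to the fast-quench construction with $y=\tau^{-1/2}$, now on the antiperiodic small ring. Since $w\to0$, the constant $C_1$ can be chosen independently of the law of $\xi$. Equation (13) gives

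$$\left|\big(8\sqrt\tau\,d\big)^{1/2}-\Big(\overline{\|\Delta\|_{HS}^2}/(\ell y)\Big)^{1/2}\right|\le CK^{-3/2}+o(1). \tag{22}$$

It suffices to show that $\overline{\|\Delta\|_{HS}^2}$ has a universal limit at fixed $K$.

Put $x=ny$ and $h=1+ym$, with $|m|\le K$. The rescaled ring has length $\ell y\to C_1K$. By the Donsker and Skorokhod theorems, we may assume that almost surely $V_n\to\mathcal V(x)=mx-s^{1/4}\mathcal B(x)$ uniformly. Going once around the ring in (7a), with $V_0=0$, gives

$$(A^{-1}u)_n=\frac1{h(1+e^{-V_\ell})}\sum_{k=n}^{n+\ell-1}e^{V_n-V_k}u_k.$$

Identify vectors with step functions. The kernel of $yA^{-1}$ then converges boundedly, and hence in Hilbert–Schmidt norm. Its limit is the inverse of the antiperiodic operator

$$\mathcal A=-e^{\mathcal V}\partial_xe^{-\mathcal V}=-\partial_x+m-s^{1/4}\frac{d\mathcal B}{dx}.$$

Let $\mathcal D(m)$ be the matrix (5) with $\mathcal A$ in place of $A$. This is the random-mass Dirac operator known from the static problem [11,14].

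It follows that the resolvents of $\mathcal H/y$ converge to those of $\mathcal D$ in Hilbert–Schmidt norm. The dependence on $m$ is a bounded perturbation. By the Trotter–Kato theorem and the Dyson series, the propagators converge strongly to those of

$$\partial_m\psi=2i\,\mathcal D(m)\psi. \tag{23}$$

Now decompose $\hat F=F_y+\hat q(\mathcal H/y)$, where $\hat q(x)=O(x^{-2})$. The term $\hat q$ is a resolvent times a continuous function vanishing at infinity, so it converges in Hilbert–Schmidt norm. The contribution of $F_y$ to $\Delta$ is an integral of unitary conjugates of $G\mathcal H'G$, and each of these converges in the same norm.

To dominate the integral, let $\Omega$ be the oscillation of $W$ on the small ring. Use (7) on blocks of length $c_Ke^{-\Omega}/E$, as in the Lemma. There are at most $C_Ke^\Omega(1+E/y)$ singular values below $E$. In rescaled units this gives

$$\|G\mathcal H'G\|_{HS}\le C_Ke^{\Omega/2}z^{-3/2},\qquad \|\Delta\|_{HS}^2\le C_Ke^\Omega.$$

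The first bound justifies dominated convergence of the integral. By (2) and Doob's inequality, $\overline{e^{2\Omega}}$ stays bounded, so the disorder average converges too.

Thus $\overline{\|\Delta\|_{HS}^2}/(8\ell y)$ tends to a number $\mathcal F_K(s)$, defined by (23) alone. Letting $K\to\infty$ in (22) proves (4), with $\mathcal F=\lim_K\mathcal F_K$. Convergence along every sequence with $w^4\tau\to s$ implies that $\mathcal F$ is continuous.

At fixed $\tau$, the density $d$ is continuous in $w$. We may therefore send $w$ to zero so fast that the pure-chain result [2] applies, which fixes $\mathcal F(0)$. The bounds on $\mathcal F$ follow from Theorem 1. This proves Theorem 2.

**Conclusion.—** The kink density of the random Ising chain obeys one law, Eq. (3), from the pure KZ regime to the infinite-disorder regime. The crossover occurs at $\tau\sim w^{-4}$ and $d\sim w^2$.

For $\tau\ll w^{-4}$, the pure law holds with its exact prefactor. In particular, nothing happens to leading order at $\tau\sim w^{-2}$, the time obtained when the criterion of Ref. [8] is applied to random bonds. For slow quenches there is no factor $(\ln\ln\tau)^2$, which the adiabatic–impulse equation of Refs. [4,8] would produce.

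For an annealer with coupler errors $w$, reaching a small density $d$ takes a time $\tau\asymp d^{-2}$ as long as $d\gtrsim w^2$. Well below this density it takes $\ln(w^4\tau)\asymp w/\sqrt d$. The function $\mathcal F$ is defined by the Dirac equation (23); I have not found it in closed form, and the constants in (3) are not optimized.
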